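\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{claim}{Claim}
\newtheorem{step}{Step}
\numberwithin{equation}{theorem}
\setenumerate{label=(\arabic*),font=\normalfont}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
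\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\title{A short proof of the classification of Mukai pairs with corank $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kanemitsu's classification of ample vector bundles of rank $n-2$ with anticanonical determinant on Fano manifolds of dimension $n\geq 5$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a Fano $n$-fold and $\sE$ an ample vector bundle of rank $r$ on $X$. If $c_1(\sE)=c_1(X)$, then $(X,\sE)$ is called a \emph{Mukai pair} of \emph{corank} $n-r+1$. These pairs, introduced in \cite{Muk88}, generalize Fano manifolds of large index. We recall that Fano $n$-folds of index $n-1$ and $n-2$ are called \emph{del Pezzo} and \emph{Mukai manifolds}, respectively.

In corank at most $1$, the bundle $\sE$ splits into line bundles unless the pair is $(\bP^n,T_{\bP^n})$ \cite{Fuj92,Pet90,Pet91,YZ90}. Corank $2$ was settled in \cite{Wis89,PSW92,Occ05}. Our subject is the next case:

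\begin{theorem}[Kanemitsu \cite{Kan19}]\label{thm:main}
For a Mukai pair $(X,\sE)$ with $\dim X=n\geq5$ and $\operatorname{rank}\sE=n-2$, the following hold:
\begin{enumerate}
\item $X$ is $\bP^n$, $\bQ^n$, a del Pezzo manifold, a Mukai manifold or $\bP^2\times\bP^3$.
\item If $\sE$ is not a direct sum of line bundles, then the pair is one of:
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{a} $(\bQ^6,\sS_\bQ^*(1))$;
\item $(\bQ^6,\sG_\bQ(1)\oplus\cO(1))$;
\item\label{c} $(\bQ^5,\sG_\bQ(1))$;
\item\label{d} $(\Gr(2,5),\sS^*(1)\oplus\cO(1)^{\oplus2})$;
\item $(\Gr(2,5),\sQ(1)\oplus\cO(1))$;
\item $(V_5,\sS^*(1)\oplus\cO(1))$;
\item\label{g} $(V_5,\sQ(1))$;
\item\label{h} $(\bP^2\times\bP^3,p_1^*\cO(1)\otimes p_2^*T_{\bP^3})$.
\end{enumerate}
\end{enumerate}
In this list:
\begin{itemize}
\item $\sS_\bQ$ is a spinor bundle and $\sG_\bQ$ an Ottaviani bundle \textup{(Section~\ref{sect:Ott})}.
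\item $V_5$ is a smooth Pl\"ucker hyperplane section of $\Gr(2,5)$.
\item $\sS$ and $\sQ$ are the universal subbundle and quotient bundle on $\Gr(2,5)$, or their restrictions to $V_5$.
\end{itemize}
\end{theorem}

The proof in \cite{Kan19}, the only one we know of, takes about fifty pages. It develops splitting criteria and a characterization of Fano manifolds with two $\bP^2$-bundle structures. It also relies on classifications of nef and globally generated bundles with small $c_1$, on the structure of jumping fibers of contractions, on Lazarsfeld's theorem about images of $\bP^n$, and on the classification of del Pezzo manifolds. The proof given here needs none of these.

\subsection{}
We keep the framework of \cite{PSW92,Kan19}. When $\rho_X=1$, one studies the second contraction $\varphi\colon\bP(\sE)\to Y$ and distinguishes cases by the least degree $l_X$ of a free rational curve. The savings come from four observations.
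\begin{enumerate}
\item On $\bP^n$ and $\bQ^n$, the nef threshold of $\sE$ is, up to sign, a root of the Chern polynomial of $\sE$ or of the Hilbert polynomial of $X$. Hence it is at least $1$.
\item If $l_X=n-1$, then either $\sE$ splits or the minimal lifts of minimal rational curves cover $\bP(\sE)$. This can be seen before anything is known about $\varphi$.
\item In the latter case, the Hilbert polynomial of $Y$ has $n-1$ known zeros and degree at most $n$. This leads to $Y$ being a projective space, with no study of special fibers.
\item The non-split bundles on quadrics are recognized by extending them to Ulrich bundles.
\end{enumerate}

Several ingredients are borrowed, and we prove them in the form needed. Propositions~\ref{prop:rho} and \ref{prop:mukai}, the reduction of the rank in Lemma~\ref{lem:reduce} (cf.\ \cite{Tir13}) and the vanishing in Lemma~\ref{lem:spanned} (cf.\ \cite{APW94}) follow \cite{Kan19}, as does the idea of applying \cite{ACO04,Occ06} to a fiber of $\varphi$. The Claim in Lemma~\ref{lem:plane} is a variant of an argument in \cite[Section~6.1]{Kan19}. Counting zeros of Hilbert polynomials goes back to \cite{KO73,Wis90}, and the zeros produced by a Fano fibration appear in \cite{BLS10}. The map $\lambda$ in Lemma~\ref{lem:cover} is the usual tool for uniform bundles \cite{OSS80,MOS12}. Divisors coming from a rationally connected quotient are used in a similar way in \cite{BCD07}.

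\subsection{}
Section~\ref{sect:pre} states the results we quote and treats the cases $\rho_X>1$ and $l_X=n-2$. Section~\ref{sect:Ott} deals with the Ottaviani bundles. In Section~\ref{sect:comp} we show that the $\bQ$-twist $\sE(K_X/l_X)$ is nef. The cases $l_X\geq n$ and $l_X=n-1$ are completed in Sections~\ref{sect:PQ} and \ref{sect:DP}. A short appendix concerns the form in which the characterization of quadrics is quoted.

\begin{notation}
The ground field is $\bC$, and $(X,\sE)$ is always as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item We put $r=n-2\geq3$. The \emph{degree} of a curve $C\subset X$ is $-K_X.C$. Bundles are restricted to a rational curve through its normalization.
\item $\pi\colon W=\bP(\sE)\to X$ is the bundle of one-dimensional quotients, with tautological divisor $\xi$. Thus $\dim W=2r+1$ and $-K_W=r\xi$. We omit $\pi^*$ from the notation.
\item If $\rho_X=1$, then $\varphi\colon W\to Y$ is the elementary contraction other than $\pi$, and $R$ is its ray. Note that $\pi$ is finite on the fibers of $\varphi$. A nonzero nef $\bQ$-divisor \emph{supports} $\varphi$ if it vanishes on $R$.
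\item A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish.
\item The Euler characteristic of a $\bQ$-divisor is defined by the Riemann--Roch polynomial. Polynomial identities valid for integral divisors remain valid for $\bQ$-divisors.
\end{enumerate}
\end{notation}

\section{Preliminaries}\label{sect:pre}

In this section we collect our tools and dispose of two easy cases.

\subsection{Rational curves}
On a rational curve $C\subset X$, the bundle $\sE$ is a sum of $r$ line bundles whose degrees are positive and add up to $-K_X.C$. So $C$ has degree at least $r$, and every family of rational curves of degree less than $2r$ is unsplit, that is, proper. Moreover $\sE|_C\simeq\cO(1)^{\oplus r}$ in degree $r$, and $\sE|_C\simeq\cO(2)\oplus\cO(1)^{\oplus r-1}$ in degree $r+1$. We have $n-2\leq l_X\leq n+1$, and there is a dominating family of degree $l_X$.

\begin{proposition}\label{prop:rc}
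Let $M$ be an unsplit covering family of rational curves $C$ on a projective manifold $V$.
\begin{enumerate}
\item\label{rc1} \textup{\cite[IV.3.13.3, IV.4.16]{Kol96}} Either $V$ is chain connected by $M$ and $\rho_V=1$, or infinitely many prime divisors have intersection number zero with $C$.
\item\label{rc2} \textup{\cite[Lemma~5.4]{ACO04}, \cite[Lemma~3.2, Remark~3.3]{Occ06}} Let $F\subset V$ be a subvariety whose curves all lie in a ray $R'$ not containing $[C]$. Then the union of the members of $M$ meeting $F$ has dimension at least $\dim F-K_V.C-1$, and every curve in this union has class in $R'+\bR[C]$.
\item\label{rc3} \textup{\cite[Proposition~1.2]{AW01}} Suppose that $V$ is chain connected by $M$. A vector bundle which restricts to $\cO(a)^{\oplus k}$ on every member of $M$ is isomorphic to $\sL^{\oplus k}$ for a line bundle $\sL$.
\end{enumerate}
\end{proposition}

The divisors in \ref{rc1} are those pulled back from the rationally connected quotient. They cannot exist if $\rho_V=1$, so in that case $V$ is chain connected by $M$.

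\begin{theorem}[\cite{CMSB02,Miy04,DH17}; see Appendix~\ref{app}]\label{thm:length}
If $\rho_X=1$ and $l_X\geq n$, then $X\simeq\bP^n$ or $\bQ^n$.
\end{theorem}

Since $-K_W=r\xi$, the Ionescu--Wi\'sniewski inequality takes the following form.

\begin{lemma}[{\cite[Theorem~1.1]{Wis91}}]\label{lem:IW}
If $\rho_X=1$, then the nontrivial fibers of $\varphi$ have dimension at least $r-1+\codim\Exc(\varphi)$.
\end{lemma}

\subsection{Cases $\rho_X>1$ and $l_X=n-2$}

\begin{proposition}\label{prop:rho}
Theorem~\ref{thm:main} holds if $\rho_X>1$.
\end{proposition}

\begin{proof}
A Fano $n$-fold with $n\geq5$, Picard number greater than one and no rational curve of degree less than $n-2$ is one of
\[
\bP^2\times\bP^3,\quad \bP^3\times\bP^3,\quad \bP^2\times\bQ^3,\quad \bP(T_{\bP^3}),\quad \bP_{\bP^3}(\cO(1)\oplus\cO^{\oplus2})
\]
by \cite{Wis90,Occ06,Fuj16} (see also \cite[Theorem~1.1]{Wat24}). Each is a $\bP^{r-1}$-bundle $q\colon X\to B$ with $B=\bP^3$ or $\bQ^3$. By Proposition~\ref{prop:rc}~\ref{rc3}, $\sE$ is $\cO(1)^{\oplus r}$ on the fibers. So, given a line bundle $\sL$ which is $\cO(1)$ on the fibers, we can write $\sE=\sL\otimes q^*\sE_B$.

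For $\bP^2\times\bP^3$ take $\sL=p_1^*\cO(1)$. Then $(\bP^3,\sE_B)$ is a Mukai pair of corank $1$, so either $\sE$ splits or we obtain \ref{h}. The other four are Mukai manifolds, and we take $\sL=\cO(-K_X/r)$. In each of them, every line of $B$ lifts to a rational curve of $\sL$-degree one. Hence $\sE_B$ is trivial on all lines, and therefore trivial.
\end{proof}

\begin{proposition}\label{prop:mukai}
If $\rho_X=1$ and $l_X=n-2$, then $X$ is a Mukai manifold and $\sE$ splits.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:rc}~\ref{rc3} to a covering family of degree $r$.
\end{proof}

\subsection{Vanishing and adjunction}
For an ample bundle $\sV$ of rank $r$, the Le Potier--Sommese theorem \cite[Theorem~7.3.5]{Laz04} gives $H^i(X,\omega_X\otimes\bigwedge^k\sV)=0$ for $k>0$ and $i>r-k$.

\begin{lemma}\label{lem:van}\hfill
\begin{enumerate}
\item\label{van1} The bundle $\sE^*$ is acyclic.
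\item\label{van2} Suppose that $\rho_X=1$ and that $\varphi$ is of fiber type, supported by $\xi-A$ for a $\bQ$-divisor $A$ on $X$. Then $\chi(X,-A)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{van1} The case $k=1$ and Serre duality give $H^i(\sE^*)=0$ for $i\leq2$. Since $\sE^*\simeq\omega_X\otimes\bigwedge^{r-1}\sE$, the case $k=r-1$ gives the same for $i\geq2$.

\ref{van2} Let $t>0$ be such that $t(\xi-A)$ is integral. The divisor $t(\xi-A)-\xi$ has no higher cohomology by Kodaira vanishing. It has no sections, since it is negative on the curves contracted by $\varphi$, which cover $W$. So the polynomial $\chi(W,t(\xi-A)-\xi)$ is identically zero. Now put $t=1$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Suppose that $\sF=\sE(-H)$ is globally generated for an ample divisor $H$. Then there is an exact sequence of vector bundles
\[
0\to\cO^{\oplus r-3}\to\sF\to\sG\to0,
\]
and one of the following holds:
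\begin{enumerate}
\item\label{red1} The zero scheme of a general section of $\sG$ is a nonempty disjoint union of copies of $\bP^{n-3}$, on which $H$ is the hyperplane class.
\item\label{red2} There is a rank two bundle $\sG'=\sG/\cO$. The zero scheme of a general section of $\sG'$ is a possibly empty disjoint union of copies of $\bQ^{n-2}$, on which $H$ is the hyperplane class.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a rank $k$ quotient of $\sF$ by a trivial subbundle. If a general section vanishes somewhere, its zero scheme $Z$ is smooth of dimension $r+2-k$, and $-K_Z=rH|_Z$. By the Kobayashi--Ochiai theorem \cite{KO73}, this is impossible for $k>3$, and $Z$ is as described for $k=3$ and $k=2$. If the section vanishes nowhere, we divide by it and continue.
\end{proof}

\section{Ottaviani bundles}\label{sect:Ott}

A dual spinor bundle $\sS_\bQ^*$ on $\bQ^5$ or $\bQ^6$ has rank $4$ and $c_1=2$. An \emph{Ottaviani bundle} $\sG_\bQ$ is its quotient by a nowhere vanishing section \cite[Section~3]{Ott88}. Such a section is a non-isotropic vector $v\in\bC^8$. Intersecting isotropic $4$-spaces with $v^\perp$ identifies $\bQ^6$ with the variety of planes in a five-dimensional quadric, and $\sG_\bQ$ with the dual tautological bundle. This is the description used in \cite{Kan19}.

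A bundle $\sV$ on $\bQ^n$ is an \emph{Ulrich bundle} if $\sV(-k)$ is acyclic for $1\leq k\leq n$. Every Ulrich bundle on $\bQ^n$ is a direct sum of dual spinor bundles; see \cite{Bea18} for a short proof.

\begin{proposition}\label{prop:Ott}
Suppose that $X=\bQ^n$, that $\sF=\sE(-1)$ is globally generated, and that Lemma~\ref{lem:reduce}~\ref{red1} holds. Then $(X,\sE)$ is one of the pairs \ref{a}--\ref{c}.
\end{proposition}

\begin{proof}
Let $Z$ be the zero scheme of a general section of $\sG$. It contains a linear $\bP^{n-3}\subset\bQ^n$, so $n\leq6$. Since $c_1(\sG)=2$, the Koszul complex reads
\begin{equation}\label{eq:koszul}
0\to\cO(-2)\to\sG(-2)\to\sG^*\to\cO\to\cO_Z\to0.
\end{equation}
The bundle $\sG^*(-1)$ is the kernel of a surjection $\sE^*\to\cO(-1)^{\oplus r-3}$, so it is acyclic by Lemma~\ref{lem:van}~\ref{van1}. By Serre duality, so is $\sG(1-n)$.

\begin{claim}
$\sG(-k)$ is acyclic for $1\leq k\leq n-1$.
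\end{claim}

\begin{proof}[Proof of Claim]
Let $n=5$, so that $\sG=\sF$. The case $k=4$ has just been seen, and $k=3$ follows by twisting \eqref{eq:koszul} by $\cO(-1)$.

The bundle $\sG$ is nef, but it is not ample on lines. So $D=\xi-H$ supports $\varphi$. If a fiber of $\varphi$ contained a threefold $V$, the Grothendieck relation for $\sG$ would give $c_3(\sG).\pi_*V=0$. This is impossible, because $c_3(\sG)=[Z]$ is a positive multiple of $H^3$. Hence $\varphi$ is of fiber type by Lemma~\ref{lem:IW}, and $D-kH$ has no sections for $k>0$. For $k=1,2$ it has no higher cohomology either, since $D-kH-K_W=(k+1)D+(3-k)\xi$ is ample.

If $n=6$, the preceding case applies to the restriction of $\sG(1)$ to a general hyperplane section. It follows that $\sG(-1),\dots,\sG(-5)$ have the same cohomology, and the last one is acyclic.
\end{proof}

By the Claim and \eqref{eq:koszul}, $H^i(\sG^*)\simeq H^i(\sI_Z)$, which vanishes for $i\neq1$. Put $a=h^1(\sG^*)$ and form the universal extension
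\[
0\to\cO^{\oplus a}\to\sV\to\sG\to0.
\]
Then $\sV^*$ is acyclic, and hence so is $\sV(-n)$. Together with the Claim, this shows that $\sV$ is an Ulrich bundle. As $c_1(\sV)=2$, we get $\sV\simeq\sS_\bQ^*$ and $a=1$. Thus $\sG$ is an Ottaviani bundle, which settles the case $n=5$. If $n=6$, then $\sF$ is given by a class in $\Ext^1(\sG,\cO)\simeq\bC$, so it is $\sG\oplus\cO$ or $\sS_\bQ^*$.
\end{proof}

\section{Comparison theorem}\label{sect:comp}

By Propositions~\ref{prop:rho} and \ref{prop:mukai}, only the following situation is left. We assume it in Sections~\ref{sect:comp}--\ref{sect:DP}.

\begin{setting}
We have $\rho_X=1$ and $l_X\geq n-1$. We define $\bQ$-divisors $H=-K_X/l_X$ and $D=\xi-H$.
\end{setting}

\begin{theorem}\label{thm:comp}
The divisor $D$ is nef. If $l_X=n-1$, then moreover one of the following holds:
\begin{enumerate}
\item\label{comp1} $H$ is integral and $\sE\simeq\cO(2H)\oplus\cO(H)^{\oplus r-1}$.
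\item\label{comp2} $\varphi$ is of fiber type and is supported by $D$.
\end{enumerate}
\end{theorem}

\subsection{Projective spaces and quadrics}

\begin{proof}[Proof of Theorem~\ref{thm:comp} for $l_X\geq n$]
By Theorem~\ref{thm:length}, $X$ is $\bP^n$ or $\bQ^n$, and $H$ is the hyperplane class. Let $\tau>0$ be the rational number such that $\xi-\tau H$ supports $\varphi$. We have to show that $\tau\geq1$.

If $\varphi$ is of fiber type, then $-\tau$ is a root of $\chi(X,tH)$ by Lemma~\ref{lem:van}~\ref{van2}. The roots are $-1,\dots,-n$ for $\bP^n$, and $-1,\dots,-(n-1),-n/2$ for $\bQ^n$. So $\tau\geq1$.

If $\varphi$ is birational, then some fiber contains an $r$-dimensional variety $V$ by Lemma~\ref{lem:IW}. On $V$ we have $\xi\equiv\tau H$, and $\pi_*V$ is a positive multiple of $H^2$ since $n\geq5$. Evaluating the Grothendieck relation on $V$, we obtain
\[
\tau^r-\gamma_1\tau^{r-1}+\dots+(-1)^r\gamma_r=0,\qquad \gamma_i=\frac{c_i(\sE).H^{n-i}}{H^n}.
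\]
Here $\gamma_1\in\bZ$, and $2\gamma_i\in\bZ$ for all $i$. If a prime $p$ divided the denominator of $\tau$, the first term would have smaller $p$-adic valuation than all the others. Hence $\tau$ is a positive integer.
\end{proof}

\subsection{Minimal lifts}
Assume that $l_X=n-1$, and fix an unsplit covering family $M$ of this degree. A \emph{minimal lift} of a member $C$ is the rational curve in $W$ defined by a quotient $\cO(1)$ of $\sE|_C\simeq\cO(2)\oplus\cO(1)^{\oplus r-1}$. It has $\xi$-degree one and $D$-degree zero.

\begin{lemma}\label{lem:cover}
If the minimal lifts do not cover $W$, then Theorem~\ref{thm:comp}~\ref{comp1} holds.
\end{lemma}

\begin{proof}
Let $U\to M$ be the universal family and $e\colon U\to X$ the evaluation map. The summands $\cO(2)$ form a line subbundle $\sL\subset e^*\sE$, which defines a morphism $\lambda\colon U\to\bP(\sE^*)$ over $X$. The minimal lifts sweep out a closed set, whose fiber over $x$ is the union of the hyperplanes $\bP(\sE_x/\sL_u)$ for $u\in e^{-1}(x)$. A complete positive-dimensional family of hyperplanes covers the whole projective space. So, for general $x$, the map $\lambda$ is constant on each irreducible component of $e^{-1}(x)$.

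\begin{step}\label{step:cones}
We show that $\lambda$ is constant on $e^{-1}(x)$ for such $x$.

Let $K_1$ and $K_2$ be two components, with images $z_1$ and $z_2$. Since $\dim M\geq l_X+n-3$, we have $\dim K_i\geq n-3$. The $\bP^1$-bundle $U_i=K_i\times_MU\to K_i$ has a tautological section, along which $\sL$ and $e^*\sE/\sL$ are trivial. Let $\sN_i$ be the line bundle on $U_i$ which has degree one on the fibers and is trivial on this section. A bundle which is trivial on the fibers and on the section is trivial. Hence
\begin{equation}\label{eq:cone}
\sL|_{U_i}\simeq\sN_i^{\otimes2},\qquad (e^*\sE/\sL)|_{U_i}\simeq\sN_i^{\oplus r-1}.
\end{equation}
Taking determinants gives $\sN_i\equiv H|_{U_i}$.

Let $Z_i\subset\bP(\sE^*)$ be the image of $U_i$. By bend and break, $\dim Z_i\geq n-2$. The tautological class of $\bP(\sE^*)$ is numerically $-2H$ on $Z_i$, so $Z_i$ is finite over $X$. As $X$ is smooth, $Z_1\times_XZ_2$ has dimension at least $2(n-2)-n\geq1$ at $(z_1,z_2)$.

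Take an irreducible curve through this point, and cover it by a smooth projective curve $B$ such that both maps $B\to Z_i$ lift to $U_i$. Then $h=H.B$ is positive. By \eqref{eq:cone}, the two maps define line subbundles $\sL_1,\sL_2\subset\sE|_B$ of degree $2h$, and $\sE|_B/\sL_1$ is a sum of line bundles of degree $h$. Therefore $\sL_1=\sL_2$, and in particular $z_1=z_2$.
\end{step}

\begin{step}
By Step~\ref{step:cones}, $\lambda(U)$ is a rational section of $\bP(\sE^*)\to X$. It defines an invertible subsheaf $\sL_X\subset\sE$ which is a subbundle outside a set of codimension at least two. A general member $C$ of $M$ avoids this set \cite[II.3.7]{Kol96}, so $\sL_X.C=2$.

On any member of $M$, the inclusion thus restricts to a map $\cO(2)\to\cO(2)\oplus\cO(1)^{\oplus r-1}$, which vanishes either everywhere or nowhere. Since $X$ is chain connected by $M$, it follows that $\sL_X$ is a subbundle. Proposition~\ref{prop:rc}~\ref{rc3} now shows that $H$ is integral and that $\sE/\sL_X\simeq\cO(H)^{\oplus r-1}$. Finally $\sL_X\simeq\cO(2H)$, and the extension splits because $H^1(\cO(H))=0$.\qedhere
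\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp} for $l_X=n-1$]
By Lemma~\ref{lem:cover}, we may assume that the minimal lifts cover $W$. They lie in a covering family $\widetilde M$, which is unsplit because its $\xi$-degree is one. As $D$ vanishes on this family, \ref{comp2} will follow once $D$ is nef.

Suppose on the contrary that $D.R<0$. By Proposition~\ref{prop:rc}~\ref{rc1}, there are two distinct prime divisors of degree zero on $\widetilde M$. Since $\rho_W=2$, both are numerically multiples of $D$, and the multiples are positive, as one sees on the fibers of $\pi$. So both divisors contain $\Exc(\varphi)$. By Lemma~\ref{lem:IW}, some fiber of $\varphi$ has a component $F$ of dimension at least $r+1$.

By Proposition~\ref{prop:rc}~\ref{rc2}, the members of $\widetilde M$ meeting $F$ sweep out a set of dimension at least $2r$, and $D$ is nonpositive on every curve in this set. As $D$ is ample on the fibers of $\pi$, the set is finite over $X$. This contradicts $2r>n$.
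\end{proof}

\section{Case $l_X\geq n$}\label{sect:PQ}

Here $X$ is $\bP^n$ or $\bQ^n$, and $\sF=\sE(-1)$ is nef by Theorem~\ref{thm:comp}. Our goal is:

\begin{theorem}\label{thm:PQ}
If $l_X\geq n$, then either $\sE$ splits or $(X,\sE)$ is one of the pairs \ref{a}--\ref{c}.
\end{theorem}

\begin{lemma}\label{lem:spanned}
The bundle $\sF$ is globally generated.
\end{lemma}

\begin{proof}
We have $H^i(\sF(-i))=0$ for $1\leq i\leq n-1$. For $i<r$ this is Kodaira vanishing on $W$, since $D-iH-K_W=(i+1)D+(r-i)\xi$. For $i\geq r$ it is Le Potier vanishing, since $\sF(-i)=\omega_X\otimes\sE(l_X-1-i)$.

Any point of $X$ lies on a line or smooth conic $B$ cut out by $n-1$ hyperplanes. By the Koszul complex, $H^0(\sF)\to H^0(\sF|_B)$ is surjective. The lemma follows, because a nef bundle on $\bP^1$ is globally generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PQ}]
We apply Lemma~\ref{lem:reduce}. Line bundles on $X$ have no $H^1$, so $\sF$ splits as soon as $\sG$ or $\sG'$ is an iterated extension of line bundles.

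Suppose that Lemma~\ref{lem:reduce}~\ref{red1} holds. For $X=\bQ^n$, we conclude by Proposition~\ref{prop:Ott}. For $X=\bP^n$, the restriction of $\sG$ to a component of the zero scheme is the normal bundle $\cO(1)^{\oplus3}$ of a linear $\bP^{n-3}$. Thus $\sG$ splits on a plane, and so it splits by Horrocks' theorem \cite[I, Theorem~2.3.2]{OSS80}.

Suppose that Lemma~\ref{lem:reduce}~\ref{red2} holds, and let $Z$ be the zero scheme of a general section of $\sG'$. Put $c=c_1(\sF)$, which is $3$ on $\bP^n$ and $2$ on $\bQ^n$. We have
\[
0\to\cO\to\sG'\to\sI_Z(c)\to0,
\]
so we may assume that $Z\neq\emptyset$. Any two subvarieties of codimension two in $X$ meet. Hence $Z$ is a single quadric, spanning a $\bP^{n-1}$, and so it is a complete intersection of type $(1,c-1)$ in $X$. Its Koszul resolution
\[
0\to\cO\to\cO(1)\oplus\cO(c-1)\to\sI_Z(c)\to0
\]
shows that $\Ext^1(\sI_Z(c),\cO)\simeq\bC$. Neither of the two sequences splits, so $\sG'\simeq\cO(1)\oplus\cO(c-1)$.
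\end{proof}

\section{Case $l_X=n-1$}\label{sect:DP}

In the situation of Theorem~\ref{thm:comp}~\ref{comp1}, $X$ is a del Pezzo manifold and $\sE$ splits. So the following result completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:DP}
If $l_X=n-1$ and Theorem~\ref{thm:comp}~\ref{comp2} holds, then $(X,\sE)$ is one of the pairs \ref{d}--\ref{g}. In particular, $X$ is a del Pezzo manifold.
\end{theorem}

We keep these hypotheses throughout the section. Thus $-K_X=(r+1)H$, but $H$ is not yet known to be integral. Write $D=\varphi^*D_Y$ with an ample $\bQ$-Cartier $\bQ$-divisor $D_Y$, and put $m=\dim Y$ and $d=D_Y^m$. By Lemma~\ref{lem:IW}, $m\leq r+2$.

\subsection{The Hilbert polynomial of $Y$}

\begin{lemma}\label{lem:hilb}
The polynomial $P(t)=\chi(W,tD)$ satisfies one of the following:
\begin{enumerate}
\item $m=r+1$, $d=1$ and $P(t)=\binom{t+m}{m}$.
\item $m=r+2$, $d>\frac12$ and $P(t)=\binom{t+m-1}{m-1}\left(1+\frac{dt}{m}\right)$.
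\end{enumerate}
\end{lemma}

\begin{proof}
By Kodaira vanishing, $P(t)=h^0(Y,tD_Y)$ for sufficiently divisible $t\geq0$. So $P(0)=1$, and the leading term of $P$ is $dt^m/m!$.

The direct images of $\cO(-k\xi)$ under $\pi$ all vanish for $0<k<r$. For $k=r$ and $k=r+1$, the only nonzero one is $R^{r-1}\pi_*$, which equals $\omega_X$ and $\omega_X\otimes\sE^*$, respectively. Since $-kD=-k\xi+kH$, we get $P(-k)=0$ for $0<k<r$, and
\[
P(-r)=\pm\chi(X,-H),\qquad P(-r-1)=\pm\chi(X,\sE^*).
\]
Both numbers vanish by Lemma~\ref{lem:van}. Thus $P$ has the zeros $-1,\dots,-(r+1)$. This proves everything except the inequality for $d$.

Let $m=r+2$ and $t=2(r+1)=2m-2$. Then $tD$ is integral, hence the pullback of an ample line bundle on $Y$. The group $H^i(W,-tD)$ vanishes for $i<m$ by the Kawamata--Viehweg theorem, and for $i>m$ because $R^j\varphi_*\cO_W=0$ for $j>0$. Therefore
\[
0\leq(-1)^mP(-t)=\binom{t-1}{m-1}\left(\frac{dt}{m}-1\right),
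\]
which gives $d\geq m/t>\frac12$.
\end{proof}

If $m=r+2$, then a general fiber $F$ of $\varphi$ has dimension $r-1$, and $-K_F=r\xi|_F$. By \cite{KO73}, $F\simeq\bP^{r-1}$, and $H|_F\equiv\xi|_F$ is the hyperplane class.

\begin{lemma}\label{lem:plane}
Suppose that $m=r+2$, and let $\Lambda$ be a general plane in a general fiber of $\varphi$. Then the bundle $\sF_\Lambda=\pi^*\sE|_\Lambda\otimes\cO_\Lambda(-1)$ has $c_1=1$ and $c_2=0$.
\end{lemma}

\begin{proof}
For general $y\in Y$, put $F_y=\varphi^{-1}(y)$, $T_y=\pi^{-1}(\pi(F_y))$ and $\Pi_y=\varphi(T_y)$. The variety $T_y$ is irreducible of dimension $2r-2$.

\begin{claim}
$\dim\Pi_y\geq r+1$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise $\dim\Pi_y\leq r$ for all $y$ in a dense open set. Let $y$ and $y'$ be points of this set such that $F_y$ and $F_{y'}$ meet a common fiber of $\pi$. Then $F_{y'}\cap T_y$ is a nonempty fiber of $T_y\to\Pi_y$, so it has dimension at least $r-2\geq1$. Hence $\pi(F_y)\cap\pi(F_{y'})$ contains a curve $B$. Since $D^r.\pi^{-1}(B)=H.B>0$, the image $\varphi(\pi^{-1}(B))$ has dimension $r$. It therefore equals both $\Pi_y$ and $\Pi_{y'}$.

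The rational map $y\mapsto[\Pi_y]$ to the Chow variety of $Y$ is not constant, because $y\in\Pi_y\neq Y$. So we obtain a nonconstant rational function on $W$ which is constant on the general fibers of both $\varphi$ and $\pi$. Its divisor of poles is nonzero, effective and trivial on both extremal rays. This is absurd.
\end{proof}

The fibers of $\bP(\pi^*\sE|_{F_y})\to Y$ are finite over $F_y$. Replace $F_y$ successively by general hyperplanes. As long as the map has positive-dimensional general fibers, its image does not change. Once it is generically finite onto its image, it remains so. By the Claim, $\bP(\sF_\Lambda)\to Y$ is therefore generically finite onto its image.

The tautological class of $\sF_\Lambda$ is numerically the pullback of $D$, so it is nef and big. Thus $c_1^2-c_2>0$, while $c_2\geq0$ by nefness \cite[Theorem~8.2.1]{Laz04}. Since $c_1=(r+1)-r=1$, we get $c_2=0$.
\end{proof}

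\begin{proposition}\label{prop:Y}
The divisor $H$ is integral, and $(Y,D_Y)\simeq(\bP^m,\cO(1))$.
\end{proposition}

\begin{proof}
We first recall why every prime divisor $\Pi\subset Y$ is Cartier. A prime divisor of $W$ with image $\Pi$ misses the general fiber of $\varphi$, so it is trivial on $R$. By the contraction theorem it is the pullback of a Cartier divisor $k\Pi$, and $k=1$ because it is reduced.

Next, there is an integral $(m-1)$-cycle $\alpha$ on $W$ with $D^{m-1}.\alpha=1$. If $m=r+1$, take $\pi^{-1}(C)$ for a rational curve $C$ of degree $n-1$. If $m=r+2$, take the push-forward of $\bP(\sF_\Lambda)$ from Lemma~\ref{lem:plane}.

As $\rho_Y=1$, the Cartier divisor $\varphi_*\alpha$ is numerically equivalent to $D_Y/d$. So the class $D/d$ is integral, and intersecting it with a line in a fiber of $\pi$ gives $1/d\in\bZ$. By Lemma~\ref{lem:hilb}, $d=1$. Hence $D$ and $H$ are integral, and $D_Y$ is the class of an ample line bundle with $D_Y^m=1$ and $h^0(D_Y)=P(1)=m+1$. These two equalities characterize $(\bP^m,\cO(1))$ among polarized varieties \cite[Theorem~1.1]{KO73}.
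\end{proof}

\subsection{Proof of Theorem~\ref{thm:DP}}

\begin{proof}
By Proposition~\ref{prop:Y}, the bundle $\sF=\sE(-H)$ is generated by its $m+1$ sections. In particular $\cO(H)=\det\sF$ is globally generated. The intersection of $n-2$ general members of $|H|$ is a smooth del Pezzo surface of degree $H^n$, so
\begin{equation}\label{eq:nine}
H^n\leq9.
\end{equation}
The rank three quotient $\sG$ in Lemma~\ref{lem:reduce} is generated by $m+4-r$ sections.

\setcounter{step}{0}
\begin{step}
We construct a morphism $f\colon X\to\Gr(2,5)$ such that $\sF$ is an extension of $f^*\sQ$ or $f^*\sS^*$ by a trivial bundle.

If $m=r+1$, then $\sG$ is generated by five sections, which define $f$ with $f^*\sQ=\sG$.

If $m=r+2$, then $\sG$ is the pullback of the universal quotient bundle on $\Gr(3,6)$. The Chern classes $c_k=c_k(\sG)=c_k(\sF)$ and the Segre classes $s_k=\pi_*D^{r-1+k}$ are the pullbacks of the Schubert classes $\sigma_k$ and $\sigma_{1^k}$. On $\Gr(3,6)$, Pieri's rule gives
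\begin{gather*}
\sigma_1^5=5\sigma_{32}+6\sigma_{311}+5\sigma_{221},\qquad \sigma_3\sigma_1^2=\sigma_{32}+\sigma_{311},\\
\sigma_{11}\sigma_{111}=\sigma_{221},\qquad \sigma_2\sigma_{111}=\sigma_{311}.
\end{gather*}
Hence $H^5=(5s_2+c_2)s_3+5c_3H^2$. Now $D^{r+2}$ is the class of a general fiber of $\varphi$, so $s_3H^{n-5}=\pi_*[\Lambda]$. By Lemma~\ref{lem:plane}, $c_2$ has degree $0$ on $\Lambda$, and $s_2=H^2-c_2$ has degree $1$. Thus
\[
H^n=5+5\,c_3.H^{n-3}.
\]
By \eqref{eq:nine}, a general section of $\sG$ vanishes nowhere. The quotient $\sG'$ has rank two and is generated by five sections, which define $f$ with $f^*\sS^*=\sG'$.
\end{step}

\begin{step}
In both cases $f^*\cO(1)=\cO(H)$, so $f$ is finite and $n\leq6$. The class $f_*[X]$ is $k$ times the fundamental class or the hyperplane class, for an integer $k>0$. As $\Gr(2,5)$ has degree $5$, we have $H^n=5k$, and \eqref{eq:nine} forces $k=1$. So $f$ is finite and birational onto $\Gr(2,5)$ or onto a hyperplane section. A singular hyperplane section is a Schubert variety, so the image is normal in every case. Therefore $f$ is an isomorphism onto its image, and $X\simeq\Gr(2,5)$ or $V_5$.

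By Bott's theorem, $\sS$, $\sQ^*$, $\sS(-1)$ and $\sQ^*(-1)$ are acyclic on $\Gr(2,5)$. Hence $H^1(X,\sS)=H^1(X,\sQ^*)=0$, and $\sF$ is the direct sum of $\sS^*$ or $\sQ$ with a trivial bundle. This gives the pairs \ref{d}--\ref{g}.\qedhere
\end{step}
\end{proof}

\appendix
\section{On the characterization of quadrics}\label{app}

Theorem~\ref{thm:length} is also an input of \cite{Kan19}. For $l_X=n+1$ it is \cite[Corollary~0.4]{CMSB02}, and for $l_X=n$ it is stated in \cite{Miy04}. Dedieu and H\"oring \cite{DH17} observe that the proof in \cite{Miy04} is incomplete. They prove that a Fano $n$-fold is $\bP^n$ or $\bQ^n$ provided that \emph{all} its rational curves have degree at least $n$. The following lemma shows that their version suffices for our pairs.

\begin{lemma}
If $\rho_X=1$ and $l_X=n$, then every rational curve on $X$ has degree at least $n$.
\end{lemma}

\begin{proof}
Suppose that the least degree $i$ of a rational curve is less than $n$. All families of degree at most $n$ are unsplit, and the rational curves of degree less than $n$ fill a closed set $Z\neq X$. If a family $M'$ of degree $i$ has locus $Z'$, then deformation theory and bend and break give
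\[
2n-5\leq n+i-3\leq\dim M'\leq2\dim Z'-2\leq2n-4.
\]
In particular $Z'$ is a divisor.

Assume first that $\dim M'>n+i-3$. Then $i=r$, and the members through one point sweep out $Z'$. As in \eqref{eq:cone}, $\sE$ pulls back to $\sN^{\oplus r}$, for a line bundle $\sN$, on the $\bP^1$-bundle formed by these members. So $\xi+K_X/r$ is nef on $\pi^{-1}(Z')$. A nontrivial fiber of $\varphi$ has dimension at least two, and thus contains a curve over the ample divisor $Z'$. Hence $\xi+K_X/r$ is nef on $W$. On a rational curve of degree $n$, all summands of $\sE$ then have degree at least two, which contradicts $n<2r$.

So all families of degree $i$ have dimension $n+i-3$. Let $x\in X$ be general. The rational curves of degree $n$ through $x$ are free and sweep out a divisor $\Delta$. We have $Z'\not\subset\Delta$. Otherwise the preimage of $Z'$ in some dominating universal family of degree $n$ would have dimension $2n-2$, which is the dimension of the whole family. Choose a curve $C'\not\subset\Delta$ of degree $i$. As $\Delta$ is ample, $C'$ meets a rational curve $C\ni x$ of degree $n$.

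Regard $C\cup C'$ as a genus zero stable map with a marked point sent to $x$. Its deformations have dimension at least $n+i-2$. The unions of a curve of degree $i$ and a pointed free curve of degree $n$ depend on $(n+i-3)+1+(n-2)+1$ parameters, so those with marked point at the general point $x$ depend on at most $n+i-3$. Hence $C\cup C'$ deforms to an irreducible rational curve $\Gamma\not\subset\Delta$ of degree $n+i$ through $x$.

Pick $y\in\Gamma$ outside $\Delta\cup Z$. Since $n+i\geq n+2$, the curve $\Gamma$ degenerates to a non-integral rational cycle through $x$ and $y$ \cite[Proposition~3.2]{Deb01}. Components through $x$ or $y$ have degree at least $n$, and $n+i<2n$. So a single component contains both points. The rest of the cycle has degree at least $i$, so this component has degree $n$. Thus $y\in\Delta$, a contradiction.
\end{proof}

\end{document}
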